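# Tight Bounds for Asymmetric Trading Prophets via a Two-Sided Magician

Claude

*Autonomous unpublished manuscript*

## Abstract

In the asymmetric trading prophet problem, a trader with capacity $B$ and initial inventory $k\ge1$ faces independent pairs of buying and selling prices. For non-identical distributions, the best known competitive ratio was $22$, and only for $B=1$. For large inventories, a ratio of $1+O(\log k/\sqrt k)$ was known, and only for i.i.d. requests.

We give one policy for arbitrary independent requests. Its ratio is $3$ when $B=1$ and $1+O(1/\sqrt k)$ for every $B$. Both bounds are tight. Against the ex-ante relaxation, the policy attains the exact optimal worst-case ratio for every pair $(k,B)$. For i.i.d. requests we obtain ratio $2$, which is tight for $B=1$, and ratio $1+(1+o(1))/\sqrt{2\pi k}$, whose constant is sharp against the relaxation.

## 1. Problem and results

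### 1.1 Model

We use the model of Aggarwal, Gupta, Wang and Zhao [1], writing $k$ for their $B_0$. A trader starts with $k$ units and can hold at most $B$, where $1\le k\le B$. Requests $(b_t,s_t)$, $t=1,\dots,T$, are drawn independently from known distributions. Here $b_t\in[0,\infty]$, $s_t\ge0$ and $\mathbb E s_t<\infty$. The two prices in a request may be arbitrarily correlated.

After seeing request $t$, the trader buys one unit at $b_t$, sells one unit at $s_t$, or skips. Prices are *symmetric* if $b_t=s_t$ always.

Let $\mathrm{ON}$ and $\mathrm{OPT}$ be the optimal expected online and offline profits. The competitive ratio is the worst case of $\mathrm{OPT}/\mathrm{ON}$. It is infinite for $k=0$ [1].

A **plan** consists of functions $u_t,v_t\ge0$ of request $t$, with $u_t+v_t\le1$ and $\mathbb E[u_tb_t]<\infty$. They are the probabilities of proposing a purchase and a sale. Writing $a_t=\mathbb Eu_t$ and $d_t=\mathbb Ev_t$, we require
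$$x_t:=k+\sum_{i\le t}(a_i-d_i)\in[0,B]\qquad\text{for all }t.$$
The plan's value is $\mathrm{val}=\sum_t\mathbb E[v_ts_t-u_tb_t]$. The **ex-ante relaxation** $\mathrm{LP}$ is the supremum of these values. For finite supports it is a linear program of polynomial size.

The offline optimum's probabilities of buying and selling at $t$, conditioned on request $t$, form a plan of value $\mathrm{OPT}$. Hence $\mathrm{ON}\le\mathrm{OPT}\le\mathrm{LP}$.

### 1.2 Previous and new bounds

To my knowledge, the best previous upper bounds in this model are those of [1].

| Requests | Upper bound in [1] | This paper | Known lower bound |
|---|---|---|---|
| Independent, $B=1$ | $22$ | $3$ | $3$ [2] |
| Independent, $B\ge2$ | none | $\min\{2.26,\ 1+O(1/\sqrt k)\}$ | $1+\Omega(1/\sqrt k)$ [4] |
| I.i.d., $B=1$ | $4$ | $2$ | $2$ [3] |
| I.i.d., any $B$ | $1+O(\log k/\sqrt k)$ | $1+(1+o(1))/\sqrt{2\pi k}$ | $1+\Omega(1/\sqrt k)$ [1] |
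| I.i.d. symmetric, $B\le k+T$ | $1+O(\log B/\sqrt B)$ | $1+O(1/\sqrt B)$ | $1+\Omega(1/\sqrt B)$ [1] |

For *symmetric* prices and $B=1$, the ratio $3$ is due to Azar, Buchbinder, Levin and Vardi [2], and the i.i.d. ratio $2$ to Correa et al. [3]. Work after [1] concerns other settings: randomly ordered buyers and sellers with one common price distribution [9], regret for storage under a single i.i.d. price [10], and stationary two-sided markets [11].

Throughout, let
$$h=\min\{k,B/2\},\qquad\text{so that}\qquad k/2\le h\le k.$$

**Theorem 1 (main theorem).** For arbitrary independent requests,
$$\frac{\mathrm{LP}}{\mathrm{ON}}\le3\quad\text{if }B=1,$$
and
$$\frac{\mathrm{LP}}{\mathrm{ON}}\le1+\frac1{h\sqrt{1-e^{-1/h}}}\le\min\Big\{2.26,\ 1+\frac1{\sqrt{h-1/2}}\Big\}\quad\text{if }B\ge2.$$
Consequently, the optimal competitive ratio is exactly $3$ for $B=1$, and is $1+\Theta(1/\sqrt k)$ uniformly over $B\ge k$.

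These bounds are achieved by the *rank policy* of Section 2, which has one parameter $\gamma$.

**Theorem 2 (exact optimality against the relaxation).** Let $\rho(k,B)$ be the supremum of $\mathrm{LP}/\mathrm{ON}$ over all instances with parameters $(k,B)$. With $\gamma=1/\rho(k,B)$, the rank policy is feasible for every plan and earns at least $\gamma\cdot\mathrm{val}$. Moreover,
$$\rho(k,B)\ge1+\frac1{\sqrt{2h}}.$$

**Theorem 3 (i.i.d. requests).** For i.i.d. requests and all $1\le k\le B$:

- **(a)** $\mathrm{ON}\ge\mathrm{LP}/2$. For $B=1$ this is tight even against $\mathrm{OPT}$.
- **(b)** $\mathrm{ON}\ge\big(1-1/\sqrt{2\pi k}-O(k^{-2/3})\big)\mathrm{LP}$. The constant $1/\sqrt{2\pi}$ in this inequality is best possible.
- **(c)** For symmetric prices, $\mathrm{ON}\ge\big(1-O(T^{-1/2}+B^{-1})\big)\mathrm{LP}$. Under the convention $B\le k+T$ of [1], the guarantee is $1-O(B^{-1/2})$.

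All implicit constants are absolute. The exact ratio against $\mathrm{OPT}$ for a fixed $B\ge2$ is not determined here.

### 1.3 Method and credit

Profit is revenue minus cost, so it is not enough to accept each planned trade with probability *at least* $\gamma$. We accept each with probability *exactly* $\gamma$.

The rank policy is a two-sided version of Alaei's conservative magician [5], which handles sales only. Jiang, Ma and Zhang [6] found the optimal guarantee in that sell-only case. With purchases, the inventory is not monotone and may approach both boundaries arbitrarily often. The new ingredient is a monotone recurrence for $\mathbb E(j-X_t)^+$, where $X_t$ is the inventory, together with an explicit upper barrier that does not depend on $T$.

Theorem 2 also uses the duality idea of Lee and Singla [7]. Theorem 3 builds on the i.i.d. relaxation and final sell-only phase of [1], but starts that phase at a stopping time.

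## 2. The rank policy

**Discarding.** We may allow an algorithm to discard units. To simulate this, keep the discarded units in a reserve. When the algorithm wants to buy and the reserve is nonempty, take a reserve unit instead. The physical stock then increases only when the reserve is empty, so it never exceeds $B$. Profit does not decrease.

**Schedules.** A *schedule* is a starting level $x_0$ and a sequence $a_t,d_t\ge0$ with $a_t+d_t\le1$, such that all levels $x_t=x_{t-1}+a_t-d_t$, including $x_0$, lie in $[0,B]$. Its *proposals* are independent variables $\xi_t$. They equal $+1$ (buy) with probability $a_t$, $-1$ (sell) with probability $d_t$, and $0$ otherwise.

A plan gives a schedule with $x_0=k$: on seeing request $t$, propose a purchase with probability $u_t$ and a sale with probability $v_t$.

**The policy.** Fix $\gamma\in(0,1)$, put $\varepsilon=1-\gamma$, and choose an initial mean $\mu_0$. Unless stated otherwise,
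$$\mu_0=\varepsilon h+\gamma x_0.$$

1. Draw $X_0\in\{\lfloor\mu_0\rfloor,\lceil\mu_0\rceil\}$ with mean $\mu_0$. For a plan, $\mu_0\le k$, so this is done by discarding.
2. At time $t$, let $F$ be the unconditional distribution function of $X_{t-1}$. Draw a rank $R_t$ uniformly from $\big(F(X_{t-1}-1),F(X_{t-1})\big]$.
3. Accept a proposed purchase if and only if $R_t\le\gamma$. Accept a proposed sale if and only if $R_t>\varepsilon$.

This defines a process on $\mathbb Z$. We call it *feasible* if $0\le X_t\le B$ almost surely for all $t$. When it is feasible, all the distributions $F$ can be computed in advance with $O(TB)$ arithmetic operations.

The rank $R_t$ is uniform on $[0,1]$ and independent of request $t$ and its proposal. So each proposal is accepted with probability exactly $\gamma$, whatever its price. Therefore
$$\mu_t:=\mathbb EX_t=\mu_{t-1}+\gamma(a_t-d_t),\qquad \text{expected profit}=\gamma\cdot\mathrm{val}.\tag{1}$$
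With the default $\mu_0$, and using $2h\le B$,
$$\mu_t=\varepsilon h+\gamma x_t\in[\varepsilon h,\ B-\varepsilon h].\tag{2}$$

Only feasibility remains to be proved. We use two properties of the process.

**Symmetry.** The process $B-X_t$ is again a rank process. It has $a_t$ and $d_t$ exchanged, ranks $1-R_t$, and means $B-\mu_t$.

**A monotone recurrence.** For $j\in\mathbb Z$, put $H_t(j)=\mathbb E(j-X_t)^+$. For any function $H$ on $\mathbb Z$, define
$$(\Psi_tH)(j)=H(j)-a_t\min\{H(j)-H(j-1),\gamma\}+d_t\big(H(j+1)-H(j)-\varepsilon\big)^+.$$

**Lemma 4.** We have $H_0(j)=(j-\mu_0)^+$ and $H_t=\Psi_tH_{t-1}$. Moreover, $(\Psi_tH)(j)$ is nondecreasing in each of $H(j-1)$, $H(j)$ and $H(j+1)$.

*Proof.* The function $(j-\cdot)^+$ is affine between consecutive integers, which gives $H_0$.

A purchase lowers $(j-X)^+$ by one exactly when $X\le j-1$. A sale raises it by one exactly when $X\le j$. Up to null sets, $\{X_{t-1}\le j\}=\{R_t\le F(j)\}$. Hence
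$$H_t(j)-H_{t-1}(j)=-a_t\min\{F(j-1),\gamma\}+d_t(F(j)-\varepsilon)^+.\tag{3}$$
Since $F(j)=H_{t-1}(j+1)-H_{t-1}(j)$, this is the recurrence. Monotonicity follows from
$$(\Psi_tH)(j)=(1-a_t-d_t)H(j)+a_t\max\{H(j-1),H(j)-\gamma\}+d_t\max\{H(j),H(j+1)-\varepsilon\}.\qquad\square$$

## 3. Proof of Theorem 1

The key lemma says that a fixed margin in the *mean* keeps the inventory nonnegative *almost surely*, for any horizon.

**Lemma 5.** Suppose $m>\gamma$ satisfies
$$-m\ln(1-\gamma^2/m^2)=\varepsilon.\tag{4}$$
If a rank process has $\mu_t\ge m$ for all $t$, then $X_t\ge0$ almost surely for all $t$.

*Proof.* Define
$$r=-m\ln(1-\gamma/m),\qquad c=\gamma-m\ln(1+\gamma/m),$$
$$\varphi(z)=\begin{cases}0,&z\le0,\\ z-m+me^{-z/m},&z\ge0.\end{cases}$$
Then $r\ge\gamma$ and $c\ge0$, and (4) gives $c+r=1$. Also $m(1-e^{-r/m})=\gamma$, so
$$c+\varphi(r)=c+r-\gamma=\varepsilon.\tag{5}$$
The function $\varphi$ is convex and continuously differentiable. It satisfies $0\le\varphi'\le1$ and $\varphi(z)\ge(z-m)^+$.

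*Step 1: two inequalities.* We claim that for all real $z$,
$$c+\varphi(z+r)-\varphi(z)-\varepsilon\ \le\ \gamma\varphi'(z)\ \le\ c+\varphi(z)-\varphi(z-r).\tag{6}$$

For $z\ge0$, the leftmost expression equals $c+r-\varepsilon-\gamma e^{-z/m}=\gamma\varphi'(z)$. For $z<0$, it is at most $c+\varphi(r)-\varepsilon=0=\gamma\varphi'(z)$. This proves the left inequality.

For the right inequality, put $g(z)=\gamma\varphi'(z)-\varphi(z)+\varphi(z-r)$. We show $g\le c$.

- For $z\le0$, we have $g(z)=0$.
- For $0\le z\le r$, we have $g(z)=(\gamma+m)(1-e^{-z/m})-z$. This concave expression is maximized at $z=m\ln(1+\gamma/m)$, where it equals $c$.
- For $z\ge r$, we have $g(z)=\gamma-r+Ce^{-z/m}$ for a constant $C$. So $g$ is monotone there, and lies between $g(r)\le c$ and $\gamma-r\le0$.

*Step 2: the barrier.* Put
$$\Phi_t(j)=cj+\varphi(rj+m-\mu_t).$$
We prove by induction on $t$ that
$$H_t(j)\le\Phi_t(j)\quad\text{for all integers }j\ge0.\tag{7}$$
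Since $\mu_t\ge m$, we have $\Phi_t(0)=0$. So (7) gives $\mathbb E(-X_t)^+=0$, which proves the lemma.

For $t=0$, we have $\Phi_0(j)\ge0$ and $\Phi_0(j)\ge cj+rj-\mu_0=j-\mu_0$. Thus $\Phi_0(j)\ge H_0(j)$.

Assume (7) at time $t-1$. Then $X_{t-1}\ge0$, and by (5),
$$\Pr[X_{t-1}=0]=H_{t-1}(1)\le c+\varphi(r)=\varepsilon.$$
So the rank at inventory $0$ is at most $\varepsilon$, and no sale is accepted there. Hence $H_t(0)=0$.

Now let $j\ge1$ and $z=rj+m-\mu_{t-1}$. By (6) and $0\le\varphi'\le1$,
$$\big(\Phi_{t-1}(j+1)-\Phi_{t-1}(j)-\varepsilon\big)^+\le\gamma\varphi'(z)\le\min\{\Phi_{t-1}(j)-\Phi_{t-1}(j-1),\gamma\}.$$
Using Lemma 4, then these inequalities, and then convexity of $\varphi$,
$$\begin{aligned}H_t(j)&\le(\Psi_t\Phi_{t-1})(j)\\&\le cj+\varphi(z)+\gamma(d_t-a_t)\varphi'(z)\\&\le cj+\varphi\big(z+\gamma(d_t-a_t)\big)=\Phi_t(j).\end{aligned}$$
The last equality is (1). $\square$

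**Proof of Theorem 1.** First let $B=1$ and take $\gamma=1/3$. By (2), $\mu_t\in[1/3,2/3]$. Suppose $X_{t-1}\in\{0,1\}$. Then $F(0)=1-\mu_{t-1}\in[\gamma,\varepsilon]$. At inventory $0$ the rank is at most $\varepsilon$, so the policy does not sell. At inventory $1$ the rank exceeds $\gamma$, so it does not buy. By induction the policy is feasible.

Now let $B\ge2$, so that $h\ge1$. Choose $\gamma$ by
$$\frac\gamma\varepsilon=h\sqrt{1-e^{-1/h}},$$
and set $m=\varepsilon h$. Then $\gamma^2/m^2=1-e^{-1/h}<1$, and the left side of (4) is $m/h=\varepsilon$. By (2), both $\mu_t$ and $B-\mu_t$ are at least $m$. Lemma 5, applied to $X_t$ and to $B-X_t$, shows that the policy is feasible.

In both cases (1) gives $\mathrm{ON}\ge\gamma\cdot\mathrm{val}$ for every plan. Hence $\mathrm{LP}/\mathrm{ON}\le1/\gamma=1+\varepsilon/\gamma$.

Finally, $h^2(1-e^{-1/h})$ is increasing in $h$ and is at least $h-1/2$. At $h=1$ the ratio is $1+(1-1/e)^{-1/2}<2.26$. The matching lower bounds are in Section 6. $\square$

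## 4. Proof of Theorem 2

Let $\gamma=1/\rho(k,B)$. This lies in $(0,1)$ by Theorem 1 and Section 6. We show that the rank policy is feasible on every schedule.

A *rule* for a schedule starts from a random inventory independent of the proposals. At each step it accepts the proposal, discards a unit, or does nothing. It acts online and stays in $\{0,\dots,B\}$. Equivalently, a rule is a probability distribution on the finite set of pairs (initial inventory, deterministic strategy). So the rules form a compact convex set.

Write $X_t^*$ for a rule's inventory. Let $\alpha_t$ and $\beta_t$ be its unconditional probabilities of accepting a purchase and a sale at $t$. Call the rule *exact with offset $m$* if it never discards and, for all $t$,
$$\alpha_t=\gamma a_t,\qquad\beta_t=\gamma d_t,\qquad\mathbb EX_t^*=m+\gamma x_t.$$

**Step 1. Every schedule with $x_0=k$ has a rule with $X_0^*=k$, $\alpha_t\le\gamma a_t$ and $\beta_t\ge\gamma d_t$ for all $t$.**

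Fix numbers $b_t,s_t\ge0$. Consider the instance whose request $t$ is $(b_t,0)$ with probability $a_t$, is $(\infty,s_t)$ with probability $d_t$, and is $(\infty,0)$ otherwise. Its relaxation has value at least $\sum_t(s_td_t-b_ta_t)$.

An online algorithm for this instance is a rule, with unproposed sales at price $0$ counted as discards. Since $\mathrm{ON}\ge\gamma\,\mathrm{LP}$, some rule starting at $k$ satisfies
$$\sum_t\big[s_t(\beta_t-\gamma d_t)+b_t(\gamma a_t-\alpha_t)\big]\ge0.$$
Apply the minimax theorem, with the vector $(b,s)$ ranging over the unit simplex. It gives one rule that satisfies this inequality for all $(b,s)$, as required.

**Step 2. Every schedule $P$ has an exact rule with offset $\varepsilon h$.**

Let $\bar P$ be the mirror schedule, with levels $B-x_t$ and with $a_t,d_t$ exchanged. Any two levels in $[0,B]$ can be joined by a finite schedule. Fix a block consisting of $P$, connecting steps, and $\bar P$. Build a schedule that starts at $k$ and contains $N$ disjoint copies of this block, and take the rule from Step 1.

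The offsets $o_t=\mathbb EX_t^*-\gamma x_t$ satisfy
$$o_{t-1}-o_t=(\gamma a_t-\alpha_t)+(\beta_t-\gamma d_t)+\Pr[\text{discard at }t].$$
All three terms are nonnegative. Also $o_0=\varepsilon k$ and $o_t\ge-\gamma B$, so the total decrease is at most $B$. In some copy of the block, the decrease is therefore at most $B/N$.

The restriction of the rule to that copy is a rule for the block, because earlier randomness is independent of the block's proposals. Let $N\to\infty$ and take a convergent subsequence of these restrictions. In the limit all three terms vanish at every step. So the limit is an exact rule for the block, with some offset $m'\le\varepsilon k$.

Restricting again gives exact rules for $P$ and for $\bar P$, both with offset $m'$. Mirroring the second gives an exact rule for $P$ with offset $\varepsilon B-m'$.

The number $\varepsilon h$ lies between $m'$ and $\varepsilon B-m'$. Indeed, if $h=B/2$ it is their midpoint. Otherwise $m'\le\varepsilon k=\varepsilon h\le\varepsilon B/2\le\varepsilon B-m'$. A mixture of the two rules for $P$ therefore has offset $\varepsilon h$.

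**Step 3. The rank policy is feasible.**

Take the exact rule from Step 2. It has the same means $\mu_t$ as the rank policy. Put $H_t^*(j)=\mathbb E(j-X_t^*)^+$, and let $F^*$ be the distribution function of $X_{t-1}^*$. Since $\xi_t$ is independent of $X^*_{t-1}$, exactness gives
$$\Pr[\text{buy at }t,\ X_{t-1}^*\le j-1]\le a_t\min\{F^*(j-1),\gamma\},$$
$$\Pr[\text{sell at }t,\ X_{t-1}^*\le j]\ge\big(\gamma d_t-d_t(1-F^*(j))\big)^+=d_t(F^*(j)-\varepsilon)^+.$$
Thus $H_t^*\ge\Psi_tH_{t-1}^*$. Jensen's inequality gives $H_0^*\ge H_0$. By Lemma 4, $H_t\le H_t^*$ for all $t$. Therefore
$$\mathbb E(-X_t)^+\le H_t^*(0)=0,$$
$$\mathbb E(X_t-B)^+=H_t(B)+\mu_t-B\le H_t^*(B)+\mu_t-B=0.$$
This is feasibility, and (1) gives the profit guarantee.

**Step 4. The lower bound on $\rho$.**

Run the rank policy on arbitrarily long schedules with $x_0=0$ and $a_t=d_t=1/2$. It is feasible by Step 3, and $\mu_t=\varepsilon h$ throughout. By (3),
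$$2\big(H_t(j)-H_{t-1}(j)\big)\ge\Pr[X_{t-1}=j]-\varepsilon.$$
For fixed $j$, the left side telescopes to a bounded sum. So any limit point of the time-averaged laws of $X_t$ is a distribution on $\{0,\dots,B\}$ with mean $\varepsilon h$ and all atoms at most $\varepsilon$.

Add an independent uniform $[0,1]$ variable to a sample from this distribution. The sum is nonnegative and has density at most $\varepsilon$, so its mean is at least $1/(2\varepsilon)$. Hence
$$\varepsilon h\ge\frac1{2\varepsilon}-\frac12=\frac\gamma{2\varepsilon}.$$
It follows that $(\rho-1)^2=\varepsilon^2/\gamma^2\ge\varepsilon^2/\gamma\ge1/(2h)$. $\square$

## 5. Proof of Theorem 3

### 5.1 Reduction to two quantities

If $T\le k$, always selling earns $\mathrm{LP}$. So assume $T>k$.

Given a plan, average its functions over $t$. This gives a time-independent plan $(u,v)$ of the same value, with $T(d-a)\le k$, where $a=\mathbb Eu$ and $d=\mathbb Ev$. Move $(u,v)$ linearly toward $(0,1)$ until $T(d-a)=k$. The value does not decrease. Put
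$$A=Ta,\qquad D=Td=A+k,\qquad\bar s=\mathbb E[vs]/d,\qquad\bar b=\mathbb E[ub]/a,$$
with $\bar b=0$ if $a=0$.

We may assume $\bar b\le\bar s$, since otherwise the plan $(0,(k/D)v)$ is at least as good. Then
$$\mathrm{val}=(\bar s-\bar b)D+\bar bk,$$
and both terms are nonnegative.

The policies below decide using only the proposals $\xi_t$ and independent coins. So their average purchase and sale prices are $\bar b$ and $\bar s$. Let $L$ be the expected final inventory, $M$ the expected number of rejected sales, and $M^+$ the expected number of rejected purchases. Conservation of inventory gives
$$M=M^++L.\tag{8}$$
The expected profit is therefore
$$(\bar s-\bar b)(D-M)+\bar b(k-L)\ge(1-\delta)\,\mathrm{val},\qquad\delta:=\max\{M/D,\ L/k\}.\tag{9}$$

The *greedy* policy accepts every proposal that its inventory permits.

### 5.2 Part (a)

First let $k=1$, so that $A=D-1$. Run greedy with capacity $1$. The holding probability obeys $p_t=a+(1-a-d)p_{t-1}$ with $p_0=1$. Since
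$$(1-a-d)^T\le e^{-(2D-1)}\le\frac1{2D},$$
we obtain
$$L=p_T=\frac{A+D(1-a-d)^T}{A+D}\le\frac{D-1/2}{2D-1}=\frac12.$$
Let $\bar p$ be the average of $p_0,\dots,p_{T-1}$. Then $M=D(1-\bar p)$ and $M^+=A\bar p$. By (8), $\bar p=(D-L)/(2D-1)\ge1/2$. Hence $M\le D/2$.

For general $k$, use $k$ traders, each with capacity $1$ and one initial unit. Send each proposal to a uniformly random trader. Each trader sees i.i.d. proposals with probabilities $(a/k,d/k)$, so the case $k=1$ applies to it. Summing gives $L\le k/2$ and $M\le D/2$, so $\delta\le1/2$. Tightness is shown in Section 6. $\square$

### 5.3 Random-walk estimates

Let $Z_t$ be greedy's inventory with capacity $B$. Let $\tilde Z_t\ge Z_t$ be greedy's inventory on the same proposals with unlimited capacity. Put $Q=\mathbb E\tilde Z_T$.

We use the standard Wasserstein form of the central limit theorem [12]. Let $W=\sum_iW_i$ be a sum of independent centered variables with total variance $\sigma^2>0$, let $G$ be standard normal, and let $f$ be 1-Lipschitz. Then, for an absolute constant $C$,
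$$|\mathbb Ef(W)-\mathbb Ef(\sigma G)|\le C\sigma^{-2}\sum_i\mathbb E|W_i|^3.$$

**Lemma 6.** $Q\le\sqrt{(A+D)/(2\pi)}+\min\{A/k,\ 2\sqrt{A+D}\}+O(1)$.

*Proof.* Put $S_t=\xi_1+\dots+\xi_t$. Unrolling $\tilde Z_t=(\tilde Z_{t-1}+\xi_t)^+$ gives
$$\tilde Z_T\le(k+S_T)^++\max_{0\le t\le T}(S_T-S_t).$$

The variable $k+S_T=S_T-\mathbb ES_T$ is a sum of independent centered variables bounded by $2$, with total variance at most $A+D$. By the central limit theorem above, its positive part has mean at most $\sqrt{(A+D)/(2\pi)}+O(1)$.

The maximum has the same law as $\max_{0\le t\le T}S_t$. By gambler's ruin, this reaches $j$ with probability at most $(a/d)^j$. So its mean is at most $a/(d-a)=A/k$. Since $S_t\le S_t-\mathbb ES_t$, Doob's $L^2$ inequality also bounds its mean by $2\sqrt{A+D}$. $\square$

**Lemma 7.** Greedy has $M^+\le A/B$, $L\le Q$, and $M\le A/B+Q$.

*Proof.* The bound on $L$ follows from $Z_T\le\tilde Z_T$. By (8), it remains to bound $M^+$, and we may assume $A>0$.

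Let $\lambda=d/a=1+k/A$, so that $\mathbb E\lambda^{\xi_t}=1$. Accounting for the rejected steps at the two boundaries,
$$\mathbb E\lambda^{Z_T}=\lambda^k-M^+\lambda^B(\lambda-1)+M(1-\lambda^{-1}).$$
Substitute $M=M^++\mathbb EZ_T$, and use $\lambda^z\ge1+z(1-\lambda^{-1})$ for integers $z\ge0$. This gives
$$M^+(\lambda-1)(\lambda^B-\lambda^{-1})\le\lambda^k-1.$$
By convexity, $\lambda^k-1\le(k/B)(\lambda^B-1)$. Hence $M^+\le k/(B(\lambda-1))=A/B$. $\square$

When $A$ is large, greedy may end with too much stock. For $0<\eta\le1/2$ and $0\le\ell<(1-\eta)A$, define the stopping time
$$\tau=\min\{t:\ Z_t+\ell\ge(d-\eta a)(T-t)\}.$$
The condition fails at $t=0$ and holds at $t=T$, so $1\le\tau\le T$. *Stopped greedy* follows greedy through step $\tau$. Afterward it rejects all purchases and accepts all feasible sales.

**Lemma 8.** Put $\theta=2\eta A/D\in(0,1]$. Stopped greedy satisfies
$$L\le\frac e\theta\,e^{-\theta\ell},\qquad M\le\frac AB+\frac{Q+\ell}{1-\eta}+L.$$

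*Proof.* The process $Y_t=\tilde Z_t-(d-a)(T-t)$ is a submartingale, because $\tilde Z_t-\tilde Z_{t-1}\ge\xi_t$. So $\mathbb EY_\tau\le\mathbb EY_T=Q$. The definition of $\tau$ gives
$$(1-\eta)a(T-\tau)\le Y_\tau+\ell.$$
The expected number of purchases proposed after $\tau$ is thus $a\,\mathbb E(T-\tau)\le(Q+\ell)/(1-\eta)$. By Lemma 7, at most $A/B$ purchases are rejected in expectation up to time $\tau$. Now (8) gives the bound on $M$.

For $L$, condition on the history through $\tau$ and put $n=T-\tau$. The stopping condition failed at $\tau-1$, so
$$Z_\tau\le(d-\eta a)n-\ell+2.$$
The final inventory is $(Z_\tau-N)^+$, where $N\sim\mathrm{Bin}(n,d)$. Also
$$\mathbb Ee^{-\theta N}\le e^{-nd(\theta-\theta^2/2)}=e^{-\theta n(d-\eta a)}.$$
Using $y^+\le e^{\theta y-1}/\theta$, we get $L\le e^{2\theta-1-\theta\ell}/\theta\le(e/\theta)e^{-\theta\ell}$. $\square$

### 5.4 Part (b)

Since $k(A+D)=D^2-A^2\le D^2$, Lemma 6 gives
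$$\frac QD\le\frac1{\sqrt{2\pi k}}+O(1/k).\tag{10}$$
Also $A/(BD)\le1/k$.

**Case $A\le k^{5/6}$.** Use greedy. Lemma 7 and (10) give $M/D\le1/\sqrt{2\pi k}+O(1/k)$. Since $\sqrt{A+D}=\sqrt{k+2A}\le\sqrt k\,(1+A/k)$, we also have
$$\frac Lk\le\frac Qk\le\frac{1+A/k}{\sqrt{2\pi k}}+O(1/k)\le\frac1{\sqrt{2\pi k}}+O(k^{-2/3}).$$

**Case $A>k^{5/6}$.** Use stopped greedy with $\eta=k^{-1/6}/2$ and $\ell=0$. Here $A/D\ge k^{-1/6}/2$, so $\theta\ge k^{-1/3}/2$. Lemma 8 gives $L/k\le2e\,k^{-2/3}$ and
$$\frac MD\le\frac1k+(1+2\eta)\frac QD+\frac Lk\le\frac1{\sqrt{2\pi k}}+O(k^{-2/3}).$$

In both cases, (9) proves the guarantee.

For sharpness, use the standard correlation-gap example [8]. Let $b_t=\infty$, and let $s_t$ be $1$ with probability $k/T$ and $0$ otherwise. Then $\mathrm{LP}=k$. As $T\to\infty$,
$$\frac{\mathrm{ON}}k=\frac{\mathbb E\min\{\mathrm{Bin}(T,k/T),k\}}k\longrightarrow1-\frac{e^{-k}k^k}{k!}=1-\frac{1+O(1/k)}{\sqrt{2\pi k}}.\qquad\square$$

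### 5.5 Part (c)

We first show that, with or without symmetry, some policy achieves
$$\delta=O(D^{-1/2}+B^{-1}).\tag{11}$$
This is the "General I.I.D. Theorem" of [1] with its factor $\log B$ removed.

By part (a) we may assume $D\ge9$. Lemma 6 gives $Q=O(\sqrt D)$.

- If $A\le k$, then $k\ge D/2$, and greedy achieves (11) by Lemma 7.
- If $A>k$, use stopped greedy with $\eta=1/2$ and $\ell=\ln D$. This is allowed because $\ln D<D/4<A/2$. Now $\theta>1/2$, so Lemma 8 gives $L\le2e/\sqrt D$ and $M\le A/B+O(\sqrt D)$. Since $k\ge1$, this gives (11).

Now suppose $b=s=p$. A time-independent plan has value $T\,\mathbb E[(v-u)p]$. Subject to $\mathbb E(v-u)=k/T$, this is maximized by selling on the top $(1+k/T)/2$ fraction of prices and buying on the rest, with ties split at random.

That plan has $\bar b\le\bar s$ and $D=(T+k)/2$. In particular, $D\ge B/2$ when $B\le k+T$. Part (c) follows from (9) and (11). $\square$

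## 6. Matching lower bounds against the prophet

These bounds are known [2, 3, 4]. We include short proofs in the present model.

Let $k=B=1$, with symmetric prices $p_t$, and put $p_{T+1}=0$. The profit is $p_1+\sum_{t\le T}X_t(p_{t+1}-p_t)$, where each $X_t\in\{0,1\}$ can be chosen freely. Hence
$$\mathrm{OPT}=\mathbb Ep_1+\sum_{t<T}\mathbb E(p_{t+1}-p_t)^+,\qquad\mathrm{ON}=\mathbb Ep_1+\sum_{t<T}\mathbb E(\mathbb Ep_{t+1}-p_t)^+.$$

**Ratio 3.** Let the $V_t$ be independent, equal to $1/q$ with probability $q$ and $0$ otherwise. Put $p_t=1/q+V_t$ for odd $t$ and $p_t=1/q+1-V_t$ for even $t$. Two consecutive steps contribute $1$ to $\mathrm{ON}$ and $\mathbb E|V_1+V_2-1|=1+2(1-q)^2$ to $\mathrm{OPT}$. Let $T\to\infty$ and then $q\to0$.

**Ratio 2 for i.i.d. requests.** Let $p_t$ equal $0,1,2$ with probabilities $q,1-2q,q$. Each step contributes $q$ to $\mathrm{ON}$ and $2q(1-q)$ to $\mathrm{OPT}$. Take the same limits.

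**Ratio $1+\Omega(1/\sqrt k)$ for every $B\ge k$.** Let all $b_t=\infty$. First, $k$ buyers offer $1$. Then $k$ buyers independently offer $2$ or $0$ with equal probability. Let $N\sim\mathrm{Bin}(k,1/2)$ count the offers of $2$.

The prophet earns $k+N$, so $\mathrm{OPT}=3k/2$. A trader who keeps $y$ units for the second phase earns at most
$$k-y+2\min\{N,y\}=k+N-|N-y|.$$
Since $y$ is chosen independently of $N$, the expected loss is at least $\min_y\mathbb E|N-y|=\Omega(\sqrt k)$. $\square$
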